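\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\OT}{{\Omega_T}}
\newcommand{\loc}{\textnormal{loc}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{A short proof of the singular limit for nonlocal conservation laws
with exponential kernels: Convergence from a single inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
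We give a short proof of the theorem of Coclite, Coron, De Nitti, Keimer, and
Pflug on the local limit of conservation laws whose velocity depends on an
exponential average of the density. After a splitting of the flux, this average
solves a monotone equation, and any two solutions of that equation satisfy an
elementary pointwise inequality. Comparison with translates gives compactness
and shows that the density stays close to its average. Comparison with constants
gives all of Kru\v{z}kov's entropy inequalities. Hence the density and its
average converge in $C([0,T];L^1_{\loc}(\R))$ to the entropy solution. The proof
needs no total variation estimate and applies to every bounded nonnegative
initial datum.
\end{abstract}

\section{Introduction}\label{sec:intro}

In nonlocal models of traffic flow, the speed of a car is a function of a
weighted average of the density ahead of it. The singular limit problem asks
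whether the entropy solution of the local model is recovered when the weight
concentrates at a point.

Numerical evidence for this appeared in \cite{ACT}. Convergence can fail for
arbitrary kernels \cite{CCS}. For forward-looking kernels it was proved for
monotone data in \cite{KP19} and, with the exponential kernel, for uniformly
positive data of bounded variation in \cite{BS20,BS21}. In the presence of
vacuum, the variation of the density need not stay bounded \cite{CCMS21}.
Coclite, Coron, De Nitti, Keimer, and Pflug \cite{CCDKP} overcame this
obstacle for the exponential kernel by bounding the variation of the average.
They derive an equation for the average by the method of characteristics, smooth
the datum by means of stability and regularity theorems, and estimate the
differentiated equation. They then identify the limit through the computation in
\cite{BS21}, which rests on the single-entropy criterion of \cite{DOW,Panov} for
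strictly convex or concave fluxes.

The variation bound was extended to convex kernels in \cite{CCMS23}, where a
separate argument gives entropy admissibility for general fluxes; see
\cite{DH2} for the strong convergence of the density in that setting. Data of
unbounded variation have been treated by Ole\u{\i}nik-type estimates
\cite{Oleinik} and by compensated compactness \cite{CDH}. Viscosity solutions
give weak-star convergence for general monotone kernels \cite{KP26}. The work
closest to the present one is that of De Nitti and Huang \cite{DH}. In a study
of numerical schemes, they obtain Kru\v{z}kov-type inequalities for the average
and, for the exponential kernel, an $L^1$-contraction property of the equation
that it solves.

The setting is as follows. Let $T>0$ and $\OT\coloneqq(0,T)\times\R$. For
$\eta>0$ and $u\in L^\infty(\R)$, put
\begin{equation}\label{eq:E}
E_\eta u(x)\coloneqq\frac1\eta\int_x^\infty e^{(x-y)/\eta}u(y)\dd y
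=\int_0^\infty e^{-s}u(x+\eta s)\dd s .
\end{equation}
On functions of $(t,x)$, the operator $E_\eta$ acts in $x$. The nonlocal problem
is
\begin{equation}\label{eq:nonlocal}
\partial_tq_\eta+\partial_x\big(V(W_\eta)q_\eta\big)=0,\qquad
W_\eta\coloneqq E_\eta q_\eta,\qquad q_\eta(0,\cdot)=q_0,
\end{equation}
and the local problem is
\begin{equation}\label{eq:local}
\partial_tq+\partial_xf(q)=0,\qquad f(s)\coloneqq sV(s),\qquad q(0,\cdot)=q_0 .
\end{equation}
In Theorem~\ref{thm:main} we prove that $q_\eta$ and $W_\eta$ converge in
$C([0,T];L^1_{\loc}(\R))$ to the entropy solution of \eqref{eq:local} as
$\eta\to0$. This is the main result of \cite{CCDKP} (Theorem~4.2 there), without
the hypothesis that $q_0$ has bounded variation. Vacuum is allowed, $V$ is only
Lipschitz and may be constant on intervals, and $f$ need not be convex or
concave.

We write $f=A-B$ with $A'=V$, so that $B$ is nondecreasing on the range of the
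datum. The nonlocal term then solves
\[
\partial_tW_\eta+\partial_x\big(A(W_\eta)-E_\eta B(W_\eta)\big)=0 .
\]
Subtracting this equation for two solutions and multiplying by the sign of their
difference gives inequality \eqref{eq:kato}, from which everything else follows.
Since $W_\eta$ is Lipschitz and its equation is never differentiated, the datum
does not have to be smoothed. No separate entropy computation is needed either,
because the entropy inequalities are the special case of \eqref{eq:kato} in which
one solution is constant.

Comparison with translates and constants is the classical method for monotone
approximations \cite{Kruzkov,CM}. It has been used for other nonlocal models, for
instance in \cite{DHL} and, for the filtered variable of a Lagrangian traffic
model, in \cite{CKR}. The idea of working with $W_\eta$ comes from \cite{CCDKP},
and the equation above is a conservative form of the one found there. Its
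contractivity is due to \cite{DH}, and \eqref{eq:stability} below is a weighted
version of that property. Our contribution is to observe that the pointwise form
of the contraction proves the entire theorem, including the convergence of
$q_\eta$ for merely bounded data. Apart from textbook analysis, we quote only
the well-posedness of \eqref{eq:nonlocal} for fixed $\eta$ and Kru\v{z}kov's
uniqueness theorem.

\section{Preliminaries on the nonlocal and the local problem}\label{sec:prelim}

\begin{definition}[Weak solutions and entropy solutions]\label{def:solutions}
All solutions are taken in $C([0,T];L^1_{\loc}(\R))\cap L^\infty(\OT)$ and equal
$q_0$ at $t=0$. Such a function $q_\eta$ is a \textbf{weak solution} of
\eqref{eq:nonlocal} if it satisfies the equation in $\mathcal D'(\OT)$. Such a
function $q$ is an \textbf{entropy solution} of \eqref{eq:local} if, for every
$k\in\R$,
\begin{equation}\label{eq:entropy}
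\partial_t|q-k|+\partial_x\big(\sgn(q-k)(f(q)-f(k))\big)\le0
\qquad\text{in }\mathcal D'(\OT).
\end{equation}
Throughout, $\sgn0=0$.
\end{definition}

\begin{assumption}[Initial datum and velocity]\label{ass}
With $m\coloneqq\essinf q_0$ and $M\coloneqq\esssup q_0$, we assume
\[
\bullet\ q_0\in L^\infty(\R;\R_{\ge0}),\qquad\qquad
\bullet\ V\in W^{1,\infty}_{\loc}(\R),\quad V'\le0\ \text{ a.e.\ in }(m,M).
\]
\end{assumption}

This assumption is in force from now on. The two quoted results are the
following.

\begin{theorem}[Well-posedness for fixed $\eta$]\label{thm:wp}
For every $\eta>0$, problem \eqref{eq:nonlocal} has exactly one weak solution. It
satisfies $m\le q_\eta\le M$ a.e., and hence $m\le W_\eta\le M$.
\end{theorem}
\begin{proof}
This is the basic theory of \cite{KP17}; for bounded data and kernels of bounded
variation, see \cite{CDKP} and also \cite[Proposition~2.1]{CCMS23}. Of the two
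bounds we need only the one on $W_\eta$, and Remark~\ref{rem:max} gives an
independent proof of it.
\end{proof}

\begin{theorem}[Uniqueness of entropy solutions]\label{thm:kruzkov}
If $f$ is locally Lipschitz and $q_0\in L^\infty(\R)$, then \eqref{eq:local} has
at most one entropy solution.
\end{theorem}
\begin{proof}
See \cite{Kruzkov} and, for locally Lipschitz fluxes, \cite[Chapter~6]{Bressan}.
\end{proof}

We also record some elementary facts about $E_\eta$. By \eqref{eq:E}, it is an
average of the translations $\tau_hu\coloneqq u(\cdot+h)$. It therefore preserves
order and constants and commutes with translations. By Fubini's theorem, if $u$
and $g$ are bounded and $\partial_tu+\partial_xg=0$ in $\mathcal D'(\OT)$, then
also $\partial_tE_\eta u+\partial_xE_\eta g=0$. Differentiation and integration
by parts in \eqref{eq:E} give, respectively,
\begin{equation}\label{eq:resolvent}
\eta\,\partial_xE_\eta u=E_\eta u-u,\qquad\qquad E_\eta(u-\eta\,\partial_xu)=u,
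\end{equation}
the first for bounded $u$ and the second for bounded Lipschitz $u$.

We measure distances in the weighted space
\[
X\coloneqq L^1(\R;e^{-|x|}\mathrm dx),\qquad
\|u\|\coloneqq\int_\R|u(x)|e^{-|x|}\dd x .
\]
Convergence in $C([0,T];X)$ implies convergence in $C([0,T];L^1_{\loc}(\R))$. For
$u\in L^\infty(\R)$, formula \eqref{eq:E} yields
\begin{align}
\|E_\eta u\|&\le2\|u\| &&\text{for }\eta\le\tfrac12,\label{eq:bounded}\\
\|E_\eta u-u\|&\le\mu_u(\eta)\coloneqq
\int_0^\infty e^{-s}\|\tau_{\eta s}u-u\|\dd s\longrightarrow0
&&\text{as }\eta\to0.\label{eq:modulus}
\end{align}
Indeed, \eqref{eq:bounded} follows from $\|\tau_hu\|\le e^{|h|}\|u\|$. The limit
in \eqref{eq:modulus} follows from the continuity of translations and dominated
convergence.

\section{A pointwise inequality for the nonlocal term}\label{sec:inequality}

We split the flux as $f=A-B$, where
\[
A(s)\coloneqq\int_0^sV(r)\dd r,\qquad B(s)\coloneqq A(s)-sV(s).
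\]
Both functions are locally Lipschitz. Since $B'(s)=-sV'(s)$ a.e., the function
$B$ is \emph{nondecreasing on $[m,M]$}.

\begin{lemma}[The conservation law satisfied by the nonlocal term]\label{lem:W}
The function $w=W_\eta$ is Lipschitz on $[0,T]\times\R$ and solves
\begin{equation}\label{eq:W}
\partial_tw+\partial_x\big(A(w)-E_\eta B(w)\big)=0\qquad\text{a.e.\ in }\OT.
\end{equation}
\end{lemma}
\begin{proof}
Applying $E_\eta$ to \eqref{eq:nonlocal} gives
$\partial_tw+\partial_xE_\eta(V(w)q_\eta)=0$. By the first identity in
\eqref{eq:resolvent}, both $\partial_xw$ and $\partial_tw$ are bounded, so $w$ is
Lipschitz. The same identity gives $q_\eta=w-\eta\,\partial_xw$, whence
\[
V(w)q_\eta=f(w)-\eta\,\partial_xA(w)=\big(A(w)-\eta\,\partial_xA(w)\big)-B(w).
\]
By the second identity in \eqref{eq:resolvent},
$E_\eta(V(w)q_\eta)=A(w)-E_\eta B(w)$.
\end{proof}

The operator $\partial_xE_\eta$ is an average of forward differences. Equation
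\eqref{eq:W} is thus the local conservation law with an upwind treatment of the
nonincreasing part $-B$ of its flux. This explains the next lemma.

\begin{lemma}[Comparison of two solutions]\label{lem:kato}
Let $w,\tilde w\colon[0,T]\times\R\to[m,M]$ be Lipschitz solutions of
\eqref{eq:W}. Then, a.e.\ and in $\mathcal D'(\OT)$,
\begin{equation}\label{eq:kato}
\partial_t|w-\tilde w|+\partial_x\Big(\sgn(w-\tilde w)\big(A(w)-A(\tilde w)\big)
-E_\eta\big|B(w)-B(\tilde w)\big|\Big)\le0 .
\end{equation}
Consequently, there is a constant $C$, depending only on $V$, $m$, $M$, and $T$,
such that
\begin{equation}\label{eq:stability}
\|w(t)-\tilde w(t)\|\le C\|w(0)-\tilde w(0)\|
\qquad\text{for }t\in[0,T]\text{ and }\eta\le\tfrac12 .
\end{equation}
\end{lemma}
\begin{proof}
Put $z\coloneqq w-\tilde w$, $\sigma\coloneqq\sgn z$,
$a\coloneqq A(w)-A(\tilde w)$, and $b\coloneqq B(w)-B(\tilde w)$. The functions
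$|z|$ and $\sigma a=A(\max\{w,\tilde w\})-A(\min\{w,\tilde w\})$ are Lipschitz.
They vanish on $\{z=0\}$, so their derivatives vanish a.e.\ on that set. On the
open set $\{z\ne0\}$, the sign $\sigma$ is locally constant. By \eqref{eq:W} and
\eqref{eq:resolvent}, we therefore have a.e.
\[
\partial_t|z|+\partial_x(\sigma a)=\sigma\,(\partial_tz+\partial_xa)
=\frac{\sigma E_\eta b-\sigma b}{\eta}
\le\frac{E_\eta|b|-|b|}{\eta}=\partial_xE_\eta|b| .
\]
Here $\sigma E_\eta b\le E_\eta|b|$ because $E_\eta$ preserves order, and
$\sigma b=|b|$ because $B$ is nondecreasing. This proves \eqref{eq:kato}.

Multiply \eqref{eq:kato} by $e^{-|x|}$, integrate by parts in $x$, and use
\eqref{eq:bounded}. For a.e.\ $t$ this gives
\[
\frac{\mathrm d}{\mathrm dt}\|z\|\le\|a\|+2\|b\|\le L\|z\|,\qquad
L\coloneqq\Lip(A|_{[m,M]})+2\Lip(B|_{[m,M]}).
\]
Gronwall's lemma yields \eqref{eq:stability} with $C=e^{LT}$.
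\end{proof}

We first apply the lemma to $W_\eta$ and its translates.

\begin{corollary}[Two estimates, uniform in time]\label{cor:translates}
For $\eta\le\frac12$, $\delta>0$, and $t\in[0,T]$,
\begin{align}
\|W_\eta(t)-q_\eta(t)\|&\le C\mu_{q_0}(\eta),\label{eq:gap}\\
\|E_\delta W_\eta(t)-W_\eta(t)\|&\le2C\mu_{q_0}(\delta).\label{eq:equi}
\end{align}
\end{corollary}
\begin{proof}
Since $\tau_hW_\eta$ also solves \eqref{eq:W}, estimate \eqref{eq:stability}
gives
\begin{equation}\label{eq:shift}
\|\tau_hW_\eta(t)-W_\eta(t)\|\le C\|\tau_hW_\eta(0)-W_\eta(0)\| .
\end{equation}
Divide by $h>0$ and let $h\to0$. As $W_\eta$ is Lipschitz, dominated convergence
gives $\|\partial_xW_\eta(t)\|\le C\|\partial_xW_\eta(0)\|$. Because
$\eta\,\partial_xW_\eta=W_\eta-q_\eta$, this says that
$\|W_\eta(t)-q_\eta(t)\|\le C\|E_\eta q_0-q_0\|$, and \eqref{eq:gap} follows from
\eqref{eq:modulus}.

The right-hand side of \eqref{eq:shift} equals $C\|E_\eta(\tau_hq_0-q_0)\|$,
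which is at most $2C\|\tau_hq_0-q_0\|$. Taking $h=\delta s$ and integrating
against $e^{-s}\mathrm ds$, we obtain
$\mu_{W_\eta(t)}(\delta)\le2C\mu_{q_0}(\delta)$, and hence \eqref{eq:equi}.
\end{proof}

\section{Compactness and convergence to the entropy solution}
\label{sec:convergence}

\begin{lemma}[Compactness of the nonlocal terms]\label{lem:compact}
The family $(W_\eta)_{0<\eta\le1/2}$ is relatively compact in $C([0,T];X)$.
\end{lemma}
\begin{proof}
Both $W_\eta$ and its flux $G_\eta\coloneqq A(W_\eta)-E_\eta B(W_\eta)$ are
bounded uniformly in $\eta$. Fix $\delta>0$. By \eqref{eq:resolvent} and
\eqref{eq:W},
\[
\partial_xE_\delta W_\eta=\frac{E_\delta W_\eta-W_\eta}{\delta},\qquad
\partial_tE_\delta W_\eta=-\partial_xE_\delta G_\eta
=\frac{G_\eta-E_\delta G_\eta}{\delta}.
\]
So the functions $E_\delta W_\eta$ are bounded and Lipschitz on $[0,T]\times\R$,
uniformly in $\eta$. By the Arzel\`a--Ascoli theorem and the integrability of
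$e^{-|x|}$, they form a relatively compact subset of $C([0,T];X)$. By
\eqref{eq:equi}, every $W_\eta$ lies within distance $2C\mu_{q_0}(\delta)$ of this
set. Since $\mu_{q_0}(\delta)\to0$ as $\delta\to0$, the family $(W_\eta)$ is
totally bounded.
\end{proof}

It remains to compare $W_\eta$ with constants.

\begin{theorem}[The singular limit]\label{thm:main}
Under Assumption~\ref{ass}, the weak solution $q_\eta$ of \eqref{eq:nonlocal} and
the nonlocal term $W_\eta$ both converge in $C([0,T];L^1_{\loc}(\R))$, as
$\eta\to0$, to the entropy solution of \eqref{eq:local}.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:compact}, every sequence $\eta\to0$ has a subsequence along
which $W_\eta$ converges in $C([0,T];X)$. The limit $q$ takes values in $[m,M]$,
and $q(0)=\lim E_\eta q_0=q_0$.

Every constant $k\in[m,M]$ solves \eqref{eq:W}. With
$b_\eta\coloneqq|B(W_\eta)-B(k)|$, inequality \eqref{eq:kato} reads
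\begin{equation}\label{eq:approxentropy}
\partial_t|W_\eta-k|+\partial_x\Big(\sgn(W_\eta-k)\big(A(W_\eta)-A(k)\big)
-E_\eta b_\eta\Big)\le0 .
\end{equation}
Put $b\coloneqq|B(q)-B(k)|$. Along the subsequence, \eqref{eq:bounded} and
\eqref{eq:modulus} give, for every $t$,
\[
\|E_\eta b_\eta(t)-b(t)\|\le2\|b_\eta(t)-b(t)\|+\mu_{b(t)}(\eta)
\longrightarrow0 .
\]
The other two functions differentiated in \eqref{eq:approxentropy} are Lipschitz
functions of $W_\eta$, and all three are uniformly bounded. We may therefore pass
to the limit in $\mathcal D'(\OT)$. Since $B$ is nondecreasing and $f=A-B$, the
limiting flux is
\[
\sgn(q-k)\big(A(q)-A(k)\big)-|B(q)-B(k)|=\sgn(q-k)\big(f(q)-f(k)\big).
\]
This proves \eqref{eq:entropy} for $k\in[m,M]$. For $k<m$ (respectively $k>M$),
the entropy and the flux in \eqref{eq:entropy} differ only by constants from
those for $k=m$ (respectively $k=M$). So \eqref{eq:entropy} holds for all
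$k\in\R$.

Thus $q$ is an entropy solution. By Theorem~\ref{thm:kruzkov} it does not depend
on the subsequence, so $W_\eta\to q$ in $C([0,T];X)$ as $\eta\to0$. By
\eqref{eq:gap}, $q_\eta\to q$ in the same space.
\end{proof}

The proof is complete; the following remarks are complements to it.

\begin{remark}[Recovering the total variation bound]\label{rem:TV}
Let $\eta>0$ be arbitrary and use the weight $e^{-\lambda|x|}$ with
$0<\lambda\le1/(2\eta)$. The proof of \eqref{eq:stability} then gives the
constant $e^{\lambda LT}$. Letting $\lambda\to0$, we obtain the
$L^1(\R)$-contraction of \cite{DH}. For $q_0$ of bounded variation, applying it
to translates gives the estimates of \cite{CCDKP}:
\[
|W_\eta(t)|_{TV(\R)}\le|W_\eta(0)|_{TV(\R)}\le|q_0|_{TV(\R)},\qquad
\|W_\eta(t)-q_\eta(t)\|_{L^1(\R)}\le\eta\,|q_0|_{TV(\R)} .
\]
\end{remark}

\begin{remark}[A direct proof of the maximum principle for $W_\eta$]
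\label{rem:max}
Let $\eta\le\frac12$; for larger $\eta$, change the weight as in
Remark~\ref{rem:TV}. Lemma~\ref{lem:W} uses only that $q_\eta$ is bounded. Define
$z,\sigma,a,b$ as in the proof of Lemma~\ref{lem:kato}, with $w=W_\eta$ and its
truncation $\tilde w=\min\{M,\max\{m,w\}\}$. On $\{z\ne0\}$ the function
$\tilde w$ is locally constant: it equals $M$ where $\sigma=1$ and $m$ where
$\sigma=-1$. As $B(m)\le E_\eta B(\tilde w)\le B(M)$, we have
$\sigma\,(E_\eta B(\tilde w)-B(\tilde w))\le0$. Hence, a.e.,
\[
\partial_t|z|+\partial_x(\sigma a)
=\frac{\sigma\,(E_\eta B(w)-B(w))}{\eta}
\le\frac{\sigma\,(E_\eta b-b)}{\eta}\le\frac{E_\eta|b|+|b|}{\eta}.
\]
It follows that
$\frac{\mathrm d}{\mathrm dt}\|z\|\le\|a\|+\frac3\eta\|b\|\le C_\eta\|z\|$ for
some finite $C_\eta$. Since $z(0)=0$, we conclude that $z=0$, that is,
$m\le W_\eta\le M$.
\end{remark}

\section{Future work}\label{sec:future}

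The exponential kernel enters through \eqref{eq:resolvent}, which eliminates
$q_\eta$ from the equation for $W_\eta$ and turns $\partial_xE_\eta$ into an
average of differences. For other monotone kernels the second property persists,
but the elimination is no longer available. It would be interesting to know
whether some substitute for \eqref{eq:kato} leads to equally short proofs of the
convergence results in \cite{CCMS23,CDH}.

\end{document}
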